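\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eniii}{\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the elliptic curves congruent to a given elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

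\begin{document}

\begin{abstract}
We prove two results towards the Frey--Mazur conjecture in which the second elliptic curve is unrestricted. First, if $E/\bbQ$ has positive discriminant then the elliptic curves which are $12$-congruent to $E$ have effectively bounded height. They can therefore all be computed, and Frey's conjecture for $E$ holds effectively at levels divisible by $12$.

Second, consider the elliptic curves of height at most $X$ whose discriminant is $\pm p$ for a prime $p \equiv \pm 3 \pmod 8$. For each $\varepsilon > 0$ there is a level $N$ such that, for large $X$, all but $\varepsilon X^{5/6}/\log X$ of them are determined by their $N$-torsion among all elliptic curves over $\bbQ$. The family is expected to have size $\asymp X^{5/6}/\log X$.

Both proofs replace an elliptic curve by a Prym variety which has good reduction at the primes that a congruence fails to detect.
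\end{abstract}

\maketitle

\section{Introduction}

Let $N \geq 2$ be an integer and write $G_K$ for the absolute Galois group of a field $K$. Two elliptic curves $E/\bbQ$ and $E'/\bbQ$ are \emph{$N$-congruent} if $E[N] \cong E'[N]$ as $G_\bbQ$-modules. We say that $E$ is \emph{determined by its $N$-torsion} if every elliptic curve over $\bbQ$ which is $N$-congruent to $E$ is isomorphic to $E$.

The Frey--Mazur conjecture, which goes back to a question in \cite{Maz}, predicts that $N$-congruent elliptic curves are isogenous as soon as $N$ exceeds an absolute constant. It is open even if the constant is allowed to depend on $E$. In this weaker form it is due to Frey \cite{Frey}, and it implies the asymptotic Fermat conjecture.

For small $N$ there are many congruences between non-isogenous curves. Frengley \cite{Fre} constructed infinite families of $12$-congruences with every possible effect on the Weil pairing, and we refer to that paper for the other known levels. Cremona and Freitas \cite{CF} showed that there are no examples of prime level $p \geq 19$ and conductor at most $500\,000$. The analogue of the conjecture over complex function fields is a theorem of Bakker and Tsimerman \cite{BT}, and Sajadi \cite{Saj} has treated semistable curves over function fields of any characteristic.

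Here we fix $E/\bbQ$ and ask for \emph{all} the curves $E'$ which are $N$-congruent to it. They correspond to rational points on finitely many twists $X_E^r(N)$ of the modular curve $X(N)$. For $N \geq 7$ there are finitely many such points by Faltings' theorem \cite{Fal}, but this gives no bound on their height. Individual twists have been handled by descent and Chabauty's method (see for example \cite{PSS}), and these methods are not known to terminate. Our first theorem solves the problem for the genus $25$ curves $X_E^r(12)$ when $E$ has positive discriminant. We write $h(j)$ for the logarithmic Weil height.

\begin{theorem}\label{thm:effective}
Let $E/\bbQ$ be an elliptic curve with positive discriminant, or with a rational point of order $2$.
\begin{enumerate}[label=\eniii]
\item There is an effectively computable constant $C(E)$ such that $h(j(E')) \leq C(E)$ for every $E'/\bbQ$ which is $12$-congruent to $E$.
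\item There is an algorithm which, given $E$ and a multiple $N$ of $12$, lists all elliptic curves over $\bbQ$ which are $N$-congruent to $E$.
\item There is an effectively computable constant $N_0(E)$ such that, if $12 \mid N$ and $N \geq N_0(E)$, every elliptic curve over $\bbQ$ which is $N$-congruent to $E$ is isogenous to $E$.
\end{enumerate}
\end{theorem}

In our second theorem the level does not depend on $E$, and the discriminant may have either sign. Let $E_{A,B}$ be the curve $y^2 = x^3 + Ax + B$. For an integer $M \geq 1$ let $\cP_M(X)$ be the set of $(A,B) \in \bbZ^2$ such that $\max(4|A|^3, 27B^2) \leq X$ and
\[
|4A^3 + 27B^2| = mp, \qquad \text{where $m \mid M$ and $p \nmid 6M$ is a prime with $p \equiv \pm 3 \pmod 8$.}
\]
For $M = 2^8 3^{12}$ these sets contain a model of every elliptic curve of minimal discriminant $\pm p$ with $p \equiv \pm 3 \pmod 8$.

\begin{theorem}\label{thm:prime}
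There is an absolute constant $\delta > 0$ with the following property. Let $n \geq 2$, and let $N$ be divisible by every positive integer up to $5n$. If $X$ is large in terms of $n$ and $M$, then the number of $(A,B) \in \cP_M(X)$ such that $E_{A,B}$ is not determined by its $N$-torsion is
\[
\ll_M \frac{1}{(\log n)^{\delta}} \cdot \frac{X^{5/6}}{\log X}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:prime} is unconditional, but to read it as a statement about proportions one needs the lower bound $\#\cP_M(X) \gg X^{5/6}/\log X$. This is predicted by the Bateman--Horn conjecture, and we do not prove it. It follows from Merikoski's theorem \cite[Theorem~1.2]{Mer} for the polynomial $27x^2 + 32y^3$, which assumes a conjecture on Hecke eigenvalues. Granting the lower bound, the proportion of these curves which are determined by their $n!$-torsion tends to $1$ with $n$.

Neither theorem applies at prime level, and the Frey--Mazur conjecture itself remains open.
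\end{remark}

The difficulty in both theorems is that $E'$ may have bad reduction at primes where $E$ does not. At almost all such primes $N$ divides the valuation of the discriminant of $E'$. So if a family of abelian varieties has monodromy of order dividing $N$ around the discriminant, its fibre at $E'$ has good reduction there. This viewpoint comes from work of Darmon and Granville \cite{DG} and of Darmon \cite{Dar} on generalised Fermat equations.

For $N = 12$ we use the Prym surfaces of the curves $y^3 = x^4 + ax^2 + b$, studied by Laga and Shnidman \cite{LS}. The deep input to Theorem~\ref{thm:effective} is Alp\"oge's effective Shafarevich theorem \cite{Alp}. Alp\"oge applied it, by way of a closely related family of abelian surfaces, to the curves $x^6 + 4y^3 = a^2$. What we add is the reduction of $12$-congruences to his theorem.

For Theorem~\ref{thm:prime} we use the curves $y^8 = x^3 + Ax + B$, and compare the two Prym varieties by the method of Faltings and Serre (see \cite{BPPTVY}). That method needs the Frobenius elements of both varieties, whereas $E'$ is unknown. The point is that the congruence determines $E'$ modulo every small prime at which $E$ has complex multiplication of class number one. The method then succeeds if these primes detect the $2$-torsion in a ray class group of a cubic field. We show that they usually do by counting orbits as in \cite{BS,BHS}. The use of orbit counts to prove that most curves in a family have only their obvious points is due to Poonen and Stoll \cite{PS}; see also \cite{Quad} for a recent result of this kind on quadratic twists.

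\subsection{Outline of the paper}
In Section~\ref{sec:families} we introduce the two families of Prym varieties and describe their reduction and their heights. We prove Theorem~\ref{thm:effective} in Section~\ref{sec:effective}. In Section~\ref{sec:criterion} we give a criterion, depending only on $E$, for the Prym varieties of $E$ and $E'$ to be isogenous. In Section~\ref{sec:count} we bound the number of curves which fail this criterion and deduce Theorem~\ref{thm:prime}.

\section{Two families of Prym varieties}\label{sec:families}

We use the following standard consequence of Abhyankar's lemma \cite[Expos\'e~XIII, \S5]{SGA1}.

\begin{lemma}\label{lem:abh}
Let $k$ be a number field, $\mathcal{X}$ a smooth $\cO_k[1/6]$-scheme, and $\mathcal{D} \subset \mathcal{X}$ a smooth relative divisor with geometrically connected generic fibre. Let $\mathcal{Y}$ be an abelian scheme over $\mathcal{X} \setminus \mathcal{D}$ whose monodromy around $\mathcal{D}(\bbC)$ has order dividing $24$. Let $v \nmid 6$, and let $x \in \mathcal{X}(\cO_v)$ meet $\mathcal{D}$ with multiplicity $e < \infty$.

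Then inertia at $v$ acts tamely on the Tate module $T_2\mathcal{Y}_x$. A fixed generator of tame inertia acts by a conjugate of $\mu^e$, where $\mu$ is a generator of the local monodromy group which does not depend on $x$. The conjugation may be taken to commute with $\End(\mathcal{Y})$.
\end{lemma}

\subsection{The fourfolds $P_f$}
Let $\zeta$ be a primitive $8^{\text{th}}$ root of unity, and put $L = \bbQ(\zeta)$, $\cO = \bbZ_2[\zeta]$ and $\pi = 1 - \zeta$. Thus $\cO/\pi = \bbF_2$.

Let $f = x^3 + Ax + B$ have discriminant $D = -4A^3 - 27B^2 \neq 0$. The curve $C_f : y^8 = f(x)$ has genus $7$, and $\zeta$ acts on it by $y \mapsto \zeta y$. Its quotient by $\zeta^4$ has genus $3$. Hence
\[
P_f = (1 - \zeta^4)\operatorname{Jac}(C_f)
\]
is a polarised abelian fourfold with an action of $\bbZ[\zeta]$. The Tate module $T_f = T_2P_f$ is free of rank $2$ over $\cO$. If $f \in \bbQ[x]$ then $G_\bbQ$ acts semilinearly on $T_f$, and we write $\rho_f \colon G_L \to \GL_2(\cO)$ for the resulting linear representation.

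\begin{lemma}\label{lem:P}
Let $A, B \in \bbZ$.
\begin{enumerate}[label=\eniii]
\item There is an isomorphism of $G_\bbQ$-modules $T_f/\pi T_f \cong E_{A,B}[2]$.
\item Let $\ell \geq 5$ be a prime not dividing both $A$ and $B$. Then $\rho_f$ is tame at $\ell$, and a generator $\tau$ of tame inertia acts semisimply with eigenvalues $1$ and $\xi^{v_\ell(D)}$. Here $\xi$ is a primitive $8^{\text{th}}$ root of unity which depends on $\tau$ but not on $f$.
\item The character $(\det \rho_f)^8$ does not depend on $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is well known (cf.\ \cite[Section~5]{Zar}). The kernel of $1 - \zeta$ on $\operatorname{Jac}(C_f)$ is generated by the classes $(\theta,0) - \infty$ with $f(\theta) = 0$, and is the quotient of $(\bbZ/8\bbZ)^3$ by the diagonal. The subgroup $P_f[\pi] \cong T_f/\pi T_f$ has order $4$ and exponent $2$. It is therefore the $2$-torsion of this kernel, which is $E_{A,B}[2]$.

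(ii) The divisor $D = 0$ is smooth away from $A = B = 0$. Near one of its points the family acquires a single singularity, with local equation $y^8 = x^2 - D$. The monodromy acts on the Milnor fibre by $(x,y) \mapsto (-x, \zeta y)$, for a suitable choice of $\zeta$. On each primitive eigenspace of the homology of $C_f$ it is thus a reflection whose non-trivial eigenvalue is a primitive $8^{\text{th}}$ root of unity. Now apply Lemma~\ref{lem:abh}.

(iii) The geometric fundamental group of $\{D \neq 0\}$ is generated by loops around the discriminant. By the proof of (ii) the character $\det^8$ of the arithmetic fundamental group over $L$ is trivial on it, and so factors through $G_L$.
\end{proof}

\subsection{The surfaces $Q_{a,b}$}
Suppose that $b(a^2 - 4b) \neq 0$. The genus $3$ curve $y^3 = x^4 + ax^2 + b$ has an involution $x \mapsto -x$ with quotient of genus $1$. Let $Q_{a,b}$ be its Prym surface. It has an action of $\bbZ[\zeta_3]$ induced by $y \mapsto \zeta_3 y$. The regular differentials on $Q_{a,b}$ are spanned by $dx/y$ and $dx/y^2$, so $\zeta_3$ acts on them with eigenvalues $\zeta_3$ and $\zeta_3^{-1}$.

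\begin{lemma}\label{lem:Q}
Let $a$ and $b$ be integers of a number field, and let $v \nmid 6$ be a prime not dividing both. If $6$ divides $v(b)$ and $v(a^2 - 4b)$, then $Q_{a,b}$ has good reduction at $v$.
\end{lemma}

\begin{proof}
Away from $a = b = 0$ the divisors $b = 0$ and $a^2 - 4b = 0$ are smooth and disjoint. Along them the curve acquires one and two cusps respectively. Each has local equation $y^3 = x^2 + t$, where $t$ is an equation for the divisor. The vanishing homology of a cusp is unimodular and the monodromy has order $6$ on it. So the monodromy around either divisor has order $6$. The claim follows from Lemma~\ref{lem:abh} and the criterion of N\'eron--Ogg--Shafarevich.
\end{proof}

\subsection{Heights}
We write $h(Y)$ for the stable Faltings height of an abelian variety $Y$.

\begin{lemma}\label{lem:height}
There are absolute constants $\kappa, \kappa' > 0$ such that
\[
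h(P_f) = \kappa\, h(j(E_{A,B})) + O(1) \qquad \text{and} \qquad h(Q_{a,b}) = \kappa' h(a^2/b) + O(1),
\]
where the implied constants are absolute.
\end{lemma}

\begin{proof}
Over $\overline{\bbQ}$ the polarised varieties $P_f$ and $Q_{a,b}$ depend only on $j$ and on $a^2/b$ respectively. All local monodromies are finite, so each family defines a morphism from the whole of $\mathbb{P}^1$ to a coarse moduli space of polarised abelian varieties. On a complete curve in such a space, the Faltings height differs by a bounded function from a Weil height for the ample Hodge class. It remains to see that the morphisms are not constant.

For $Q_{a,b}$ this is shown in \cite{LS}; the periods are hypergeometric functions for the hyperbolic triangle group $(3,6,6)$. For $P_f$ the projective monodromy group is a quotient of $\operatorname{PSL}_2(\bbZ) \cong \bbZ/2\bbZ * \bbZ/3\bbZ$ and contains an element of order $8$. If it were finite it would be cyclic or dihedral, but such quotients of $\operatorname{PSL}_2(\bbZ)$ have order at most $6$.
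\end{proof}

We also need the isogeny estimate of Masser and W\"ustholz, in the form proved by Gaudron and R\'emond \cite[Th\'eor\`eme~1.4]{GR}. If $Y$ and $Y'$ are isogenous over a number field $k$, they are linked by an isogeny of degree at most $C\max(1,h(Y))^{C}$, where $C$ is effectively computable in terms of $\dim Y$ and $[k:\bbQ]$. Consequently
\begin{equation}\label{eq:isog}
|h(Y) - h(Y')| \ll_{\dim Y,\, [k:\bbQ]} \log \max(2, h(Y)),
\end{equation}
with an effective implied constant.

\section{An effective bound for $12$-congruences}\label{sec:effective}

An abelian variety $Y/K$ is \emph{of $\GL_2$-type} if $\End_K(Y) \otimes \bbQ$ contains a number field of degree $\dim Y$.

\begin{theorem}[Alp\"oge \cite{Alp}]\label{thm:alp}
Let $K$ be a totally real field of odd degree, $S$ a finite set of primes of $K$, and $g \geq 1$. The Faltings heights of the $g$-dimensional abelian varieties of $\GL_2$-type over $K$ with good reduction outside $S$ are bounded by an effectively computable function of $g$, $K$ and $S$.
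\end{theorem}

The surfaces $Q_{a,b}$ are not in general of $\GL_2$-type over $K$. We get round this by twisting.

\begin{lemma}\label{lem:char}
Let $K$ be totally real, let $K' = K(\zeta_3)$, and let $c \in G_K \setminus G_{K'}$. If $\epsilon$ is a finite order character of $G_{K'}$ with $\epsilon^c = \epsilon^{-1}$, then $\epsilon = \eta^c/\eta$ for some finite order character $\eta$ of $G_{K'}$.
\end{lemma}

\begin{proof}
Regard $\epsilon$ as an id\`ele class character. Its restriction to the id\`eles of $K$ kills norms, so it is either trivial or the quadratic character $\nu$ of $K'/K$. Since $K'$ is totally complex, $\epsilon$ is trivial at the infinite places, and $\nu$ is not. So the restriction is trivial. That is, $\epsilon \in H^1(K', \bbQ/\bbZ)$ has trivial corestriction to $K$.

Let $I = \Ind_{K'}^K \bbQ/\bbZ$, and consider the exact sequences
\[
0 \to \bbQ/\bbZ(\nu) \to I \to \bbQ/\bbZ \to 0 \qquad \text{and} \qquad 0 \to \bbQ/\bbZ \to I \to \bbQ/\bbZ(\nu) \to 0.
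\]
By the first, $\epsilon$ comes from $H^1(K, \bbQ/\bbZ(\nu))$. By the second, and Tate's theorem that $H^2(K, \bbQ/\bbZ) = 0$, this group is a quotient of $H^1(K', \bbQ/\bbZ)$. The composite endomorphism of $H^1(K', \bbQ/\bbZ)$ is $\pm(c - 1)$.
\end{proof}

\begin{lemma}\label{lem:Qbound}
Let $K$ be a totally real field of odd degree and let $S$ be a finite set of primes of $K$. If $a, b \in K$ and $Q_{a,b}$ has good reduction outside $S$, then $h(Q_{a,b})$ is effectively bounded in terms of $K$ and $S$.
\end{lemma}

\begin{proof}
Write $Q = Q_{a,b}$, let $K'$ and $c$ be as above, and assume that $S$ contains the primes dividing $6$. The eigenspaces of $\zeta_3$ give a decomposition $T_2Q \otimes \overline{\bbQ}_2 = \rho \oplus \bar\rho$ into two-dimensional representations of $G_{K'}$. They are semisimple by \cite{Fal}. The element $c$ interchanges the eigenspaces and the polarisation pairs them, so
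\[
\rho^c \cong \bar\rho \cong \rho^\vee(1).
\]

Write $\det\rho = \epsilon\chi$, where $\chi$ is the cyclotomic character. The action of $\zeta_3$ on differentials shows that $\rho$ has Hodge--Tate weights $\{0,1\}$ at every embedding of $K'$. So $\epsilon$ has weight $0$ and hence finite order. Its values on Frobenius elements lie in $\bbQ(\zeta_3)$, so $\epsilon^6 = 1$. As $\epsilon$ is unramified outside $S$, it belongs to a computable finite set.

We have $\rho^c \cong \rho \otimes \epsilon^{-1}$, and taking determinants gives $\epsilon^c = \epsilon^{-1}$. For each possible $\epsilon$ fix a character $\eta$ as in Lemma~\ref{lem:char}; one can be found by searching through ray class characters. Then $(\rho \otimes \eta)^c \cong \rho \otimes \eta$. It follows that every irreducible constituent of
\[
R = \Ind_{K'}^K(\rho \otimes \eta)
\]
has dimension at most $2$. Indeed $\rho \otimes \eta$ extends to $G_K$ if it is irreducible, and otherwise it is a sum of two characters.

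Let $K''/K$ be the Galois closure of the extension of $K'$ cut out by $\eta$, and let $W$ be the Weil restriction of $Q_{K''}$ to $K$. The dimension of $W$ and its primes of bad reduction are effectively bounded, and $T_2W \otimes \overline{\bbQ}_2$ contains $R$.

Let $W_0$ be a $K$-simple factor of $W$ whose Tate module contains a constituent of $R$. Let $d$ be the degree of a maximal subfield of $\End_K(W_0) \otimes \bbQ$. By Faltings' theorem every constituent of $T_2W_0 \otimes \overline{\bbQ}_2$ has dimension $2\dim W_0/d$, so $d \geq \dim W_0$. On the other hand this subfield acts on the part of $H_1(W_0(\bbC), \bbQ)$ fixed by complex conjugation, so $d \leq \dim W_0$. Hence $W_0$ is of $\GL_2$-type, and Theorem~\ref{thm:alp} bounds $h(W_0)$.

The restriction of $R$ to $G_{K''}$ is $T_2Q \otimes \overline{\bbQ}_2$. By Faltings' theorem again, there is a product $Y$ of at most two such factors $W_0$ which is isogenous over $K''$ to $Q \times Q'$ for some $Q'$. By \eqref{eq:isog} the sum $h(Q) + h(Q')$ is effectively bounded. Since $h(Q')$ is effectively bounded below in terms of $\dim Q'$, the lemma follows.
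\end{proof}

By the \emph{reduced model} of an elliptic curve over $\bbQ$ we mean the model $E_{A,B}$ with $A, B \in \bbZ$ such that no prime $\ell$ satisfies $\ell^4 \mid A$ and $\ell^6 \mid B$. It is minimal at all primes $\ell \geq 5$.

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
By hypothesis $E$ has a point of order $2$ over a field $K$ which is either $\bbQ$ or a totally real cubic field. Let $S$ be the set of primes of $K$ which divide $6$ or the conductor of $E$.

Let $E'$ be $12$-congruent to $E$. Then $E'$ also has a point of order $2$ over $K$. Translating its reduced model we obtain
\[
E' : y^2 = x(x^2 + ax + b), \qquad a, b \in \cO_K,
\]
with discriminant $16b^2(a^2 - 4b)$. Let $v \notin S$. Since $E'[12]$ is unramified at the prime below $v$, the curve $E'$ is semistable there. By the theory of the Tate curve $12$ divides the valuation of its discriminant. Semistability means that $v$ divides at most one of $b$ and $a^2 - 4b$, so $6 \mid v(b)$ and $12 \mid v(a^2 - 4b)$.

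By Lemma~\ref{lem:Q} the surface $Q_{a,b}$ has good reduction outside $S$. Lemmas~\ref{lem:Qbound} and \ref{lem:height} now bound $h(a^2/b)$. Since $j(E') = 256(a^2/b - 3)^3/(a^2/b - 4)$, this proves (i).

For each $j$-invariant there is a computable finite set of twists which are semistable at the primes not lying below $S$. Whether two given curves are $N$-congruent can be decided from their division fields. This proves (ii).

For (iii), list the curves $E'$ which are $12$-congruent but not isogenous to $E$. For each of them find two primes $\ell_1 \neq \ell_2$, of good reduction for both curves, with $a_{\ell_i}(E) \neq a_{\ell_i}(E')$. If $E$ and $E'$ are $N$-congruent then the prime-to-$\ell_i$ part of $N$ divides $a_{\ell_i}(E) - a_{\ell_i}(E')$. This bounds $N$.
\end{proof}

\section{A criterion for $P_f$ and $P_{f'}$ to be isogenous}\label{sec:criterion}

Throughout this section $(A,B) \in \cP_M(X)$. We write $E = E_{A,B}$, $f = x^3 + Ax + B$, $D = \pm mp$ and $V = E[2]$, and let $S$ be the set of primes dividing $6M$. We fix $n \geq 2$ and an integer $N$ divisible by every positive integer up to $5n$.

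Let $E'$ be $N$-congruent to $E$, and let $y^2 = f'(x) = x^3 + A'x + B'$ be its reduced model, where $f'$ has discriminant $D'$. At every prime outside $S$ inertia acts unipotently on $E'[5] \cong E[5]$. So $E'$ is semistable outside $S$. Moreover $8 \mid v_\ell(D')$ for $\ell \notin S \cup \{p\}$. By Lemma~\ref{lem:P}(ii),
\begin{equation}\label{eq:unram}
T_f \text{ and } T_{f'} \text{ are unramified outside } S \cup \{p\}.
\end{equation}

\subsection{Test primes}

\begin{defn}
A prime $\ell \leq n$ outside $S \cup \{p\}$ is a \emph{test prime} for $E$
\begin{itemize}
\item \emph{of type I} if $\ell \equiv 9 \pmod{16}$, $\ell \mid B$, and $A$ is not a square modulo $\ell$;
\item \emph{of type II} if $\ell \equiv 3 \pmod 8$ and $j(E) \equiv 20^3 \pmod \ell$;
\item \emph{of type III} if $\ell \equiv \pm 1 \pmod 8$, $f$ is irreducible modulo $\ell$, and $j(E) \equiv -32^3$ or $-96^3 \pmod \ell$.
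\end{itemize}
\end{defn}

At a test prime the reduction $\bar E$ is ordinary; for type III note that $a_\ell(E)$ is odd. Its endomorphism ring is the maximal order of discriminant $-4$ for type I, $-8$ for type II, and $-11$ or $-19$ for type III. All these orders have class number one. Frobenius acts on $V$ with order $2$ for types I and II, and with order $3$ for type III.

\begin{lemma}\label{lem:rigid}
If $\ell$ is a test prime then $E'$ has good reduction at $\ell$, and $\bar E' \cong \bar E$ over $\bbF_\ell$.
\end{lemma}

\begin{proof}
Choose a prime $q$ with $\ell + 1 + 2\sqrt\ell < q \leq 5\ell$, so that $q \mid N$. If $E'$ had multiplicative reduction then $a_\ell(E) \equiv \pm(\ell+1) \pmod q$, contrary to the Hasse bound. So $E'$ has good reduction, and the Hasse bound gives $a_\ell(E) = a_\ell(E')$.

Write $\End(\bar E) = \bbZ[(\operatorname{Frob} - k)/b]$ with $k \in \bbZ$ and $1 \leq b < \ell$. Frobenius acts on $\bar E[b]$ as the scalar $k$. Since $b \mid N$, the same is true on $\bar E'[b]$. So $\End(\bar E')$ is also the maximal order. The ordinary curves over $\bbF_\ell$ with given trace and endomorphism ring form a torsor under the class group \cite[Theorem~4.5]{Wat}, which here is trivial.
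\end{proof}

\begin{lemma}\label{lem:val}
If $E$ has test primes of types I and II then $v_p(D') \equiv 1 \pmod 8$.
\end{lemma}

\begin{proof}
Suppose that the congruence $\phi \colon E[8] \to E'[8]$ raises the Weil pairing to the power $r$. By Lemma~\ref{lem:rigid}, at a test prime $\phi$ gives an automorphism of $\bar E[8]$ of determinant $r$ which commutes with Frobenius. For types I and II Frobenius is not a scalar modulo $2$, so this automorphism is a polynomial in Frobenius. Hence $r$ is congruent modulo $8$ both to a norm from $\bbZ[i]$ and to a norm from $\bbZ[\sqrt{-2}]$. It follows that $r \equiv 1 \pmod 8$.

We now argue as in \cite{KO}. Let $\tau$ generate tame inertia at $p$. The Tate parametrisation gives surjections $\lambda \colon E[8] \to \bbZ/8\bbZ$ and $\lambda' \colon E'[8] \to \bbZ/8\bbZ$ such that
\[
e_8(\tau x, x) = z^{v_p(D)\lambda(x)^2} \qquad \text{and} \qquad e_8(\tau x', x') = z^{v_p(D')\lambda'(x')^2},
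\]
where $z$ is a primitive $8^{\text{th}}$ root of unity depending only on $\tau$. Take $\lambda(x) = 1$ and $x' = \phi(x)$. The claim follows since $v_p(D) = 1$ and odd squares are $1$ modulo $8$.
\end{proof}

\subsection{A projective representation of $G_\bbQ$}
Assume that $f$ has Galois group $S_3$, so that $V$ is absolutely irreducible. We use the polarisation to make the action on $T_f$ linear over the smaller field $F = \bbQ(\sqrt 2)$.

The Weil pairing on $T_f \otimes \bbQ$ is the trace of a skew-hermitian form $H$ with values in $\bbQ_2(\zeta)$. Choose a basis of $T_f$, and define a conjugate-linear map $J$ by $H(x,y) = \det(x, Jy)$. Up to scalars $J$ depends only on the pairing. Computing in an $H$-orthogonal basis shows that $J^2$ is a scalar.

Each $\sigma \in G_\bbQ$ preserves $H$ and $\det$ semilinearly up to units, so it commutes with $J$ up to $\cO^\times$. Hence $JT_f$ is a stable lattice. Since $V$ is irreducible we may scale $J$ so that $JT_f = T_f$. Then $J$ acts trivially on $V$ by Schur's lemma.

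Let $\gamma$ be the automorphism $\zeta \mapsto \zeta^5$ of $\cO$, and let $\cG = \PGL_2(\cO) \rtimes \langle\gamma\rangle$. We define a homomorphism
\[
\varrho \colon G_\bbQ \to \cG, \qquad
\varrho(\sigma) = \begin{cases} \sigma & \text{if } \sigma(\zeta) \in \{\zeta, \zeta^5\}, \\ J\sigma & \text{if } \sigma(\zeta) \in \{\zeta^3, \zeta^7\}. \end{cases}
\]
It lifts the action on $V$, it is the projectivisation of $\rho_f$ on $G_L$, and $\varrho(\sigma) \in \PGL_2(\cO)$ if and only if $\sigma \in G_F$. We define $\varrho'$ from $f'$ in the same way.

For $g \in \PGL_2(\cO)$ put $u(g) = (\tr g)^2/\det g$. Note that the valuation $v_\pi(\tr g)$ is also well defined.

\begin{lemma}\label{lem:local}
Let $\Phi_\ell$ denote a Frobenius element at $\ell$.
\begin{enumerate}[label=\eniii]
\item If $\ell$ is a test prime of type I then $\varrho(\Phi_\ell)$ and $\varrho'(\Phi_\ell)$ have trace $0$.
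\item If $\ell$ is a test prime of type III then $u(\varrho(\Phi_\ell)) = u(\varrho'(\Phi_\ell))$.
\item Suppose that $E$ has test primes of types I and II, and let $\tau$ generate tame inertia at $p$. Then $u(\varrho(\tau)) = u(\varrho'(\tau))$, and the odd powers of $\varrho(\tau)$ and $\varrho'(\tau)$ have trace of valuation $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:rigid} both $f$ and $f'$ are odd polynomials modulo $\ell$. The reductions of $C_f$ and $C_{f'}$ therefore have the automorphism $\alpha(x,y) = (-x, \zeta_{16}y)$, which commutes with $\zeta$. As $\ell \equiv 9 \pmod{16}$ we have $\Phi_\ell \alpha \Phi_\ell^{-1} = \zeta^4\alpha$. So on either Tate module $\Phi_\ell$ is conjugate to $-\Phi_\ell$.

(ii) By Lemma~\ref{lem:rigid} we have $f'(w^2x) \equiv w^6 f(x) \pmod \ell$ for some $w \in \bbF_\ell^\times$. An eighth root of $w^6$ gives an isomorphism between the reductions of $C_f$ and $C_{f'}$ over $\overline{\bbF}_\ell$. It commutes with $\zeta$, respects the polarisations, and commutes with Frobenius up to a power of $\zeta$. So it conjugates $\varrho(\Phi_\ell)$ to $\varrho'(\Phi_\ell)$.

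(iii) By Lemmas~\ref{lem:P}(ii) and \ref{lem:val}, $\tau$ has eigenvalues $1$ and $\xi$ on both Tate modules. For odd $k$ we have $v_\pi(1 + \xi^k) = 1$.
\end{proof}

\subsection{The method of Faltings and Serre}
For $k \geq 1$ let $\cG_k$ be the kernel of $\PGL_2(\cO) \to \PGL_2(\cO/\pi^k)$. The map $1 + \pi^k C \mapsto C$ identifies $\cG_k/\cG_{k+1}$ with $\mathfrak{g} = M_2(\bbF_2)/\bbF_2$. The group $\cG$ acts on $\mathfrak{g}$ through $\GL_2(\bbF_2)$, with $\gamma$ acting trivially. We have
\[
\mathfrak{g} = V \oplus \bbF_2\,\omega.
\]
Here $w \in V$ corresponds to the map $x \mapsto \det(w,x)w$, and $\omega$ is the class of the two matrices of order $3$. The projection to $\bbF_2\,\omega$ is the trace.

Let $s \in \GL_2(\bbF_2)$ have order $2$ and fix $v \neq 0$. For $c = w + c_1\omega \in \mathfrak{g}$ one computes
\begin{equation}\label{eq:trace}
\tr(cs) = \det(v,w).
\end{equation}
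This vanishes if and only if $w \in (s - 1)V$. So if $\sigma$ acts on $V$ by $s$ and $c$ is a cocycle, then $\tr(c(\sigma)s) = 0$ exactly when the $V$-component of $c$ is a coboundary on the closed subgroup generated by $\sigma$.

\begin{lemma}\label{lem:matrix}
Let $g, g' \in \PGL_2(\cO)$ with $g'g^{-1} \in \cG_k$. Let $c \in \mathfrak{g}$ be the class of $g'g^{-1}$, and let $s \in \GL_2(\bbF_2)$ be the reduction of $g$.
\begin{enumerate}[label=\eniii]
\item Suppose that $s$ has order $2$. If $\tr g = \tr g' = 0$, or if $k = 1$ and both traces have valuation $1$, then $\tr(cs) = 0$.
\item Suppose that $s$ has order $2$, $v_\pi(\tr g) = 1$ and $k \geq 2$. If $g' = xgx^{-1}$, where $x \in \cG_{k-1}$ has class $\omega$, then $\tr(cs) = 1$.
\item Suppose that $u(g) = u(g')$ and $c \in \bbF_2\,\omega$. If $s$ has order $3$, or if $s$ has order $2$ and $v_\pi(\tr g) = 1$, then $c = 0$.
\end{enumerate}
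\end{lemma}

\begin{proof}
Lift to $\GL_2(\cO)$ and write $g' = \psi(1 + \pi^kC)g$, where $\psi \in \cO^\times$ and $C$ lifts $c$. Then
\begin{equation}\label{eq:tr}
\tr g' = \psi\left(\tr g + \pi^k \tr(Cg)\right).
\end{equation}
Part (i) follows at once, using in the second case that $\cO/\pi = \bbF_2$.

For (ii), take $x = 1 + \pi^{k-1}W$ with $W$ of order $3$ modulo $\pi$. Then $W - gWg^{-1} \equiv 1 \pmod \pi$, so we may take $\psi = 1 + \pi^{k-1}$. As $\tr g' = \tr g$, equation \eqref{eq:tr} gives $\tr(Cg) = -\tr g/(\psi\pi)$, which is a unit.

In both cases of (iii) the trace of $g$ divides $\tr(Cg)$; in the second case this is by \eqref{eq:trace}. So $\tr g' = \psi(1 + \pi^k y)\tr g$ for some $y \in \cO$. Therefore
\[
1 = \frac{u(g')}{u(g)} = \frac{(1 + \pi^k y)^2}{\det(1 + \pi^k C)} \equiv 1 + \pi^k \tr C \pmod{\pi^{k+1}},
\]
and $\tr c = 0$.
\end{proof}

Let $\chi_F$ be the quadratic character of $F = \bbQ(\sqrt 2)$. A cohomology class is \emph{unramified} at a prime if its restriction to inertia there is zero. We impose no condition at infinity.

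\begin{theorem}\label{thm:criterion}
Suppose that the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $E$ has test primes of types I and II.
\item Every quadratic character of $G_\bbQ$ unramified outside $S$, other than $1$ and $\chi_F$, is non-trivial at some test prime of type III.
\item Every non-zero class in $H^1(\bbQ, V)$ unramified outside $S$ is non-zero in $H^1(\bbQ_\ell, V)$ for some test prime $\ell$ of type I.
\end{enumerate}
Then $f$ has Galois group $S_3$, and for every $E'$ which is $N$-congruent to $E$ the varieties $P_f$ and $P_{f'}$ are isogenous over a number field of degree at most $64$.
\end{theorem}

\begin{proof}
By (b), applied to the character of $\bbQ(i)$, there is a test prime of type III. Together with (a) this shows that $f$ has Galois group $S_3$.

Choose bases so that $\varrho$ and $\varrho'$ agree modulo $\cG_1$. We claim that they are conjugate under $\cG_1$. If not, then by compactness there is a largest $k \geq 1$ such that, after conjugating $\varrho'$, they agree modulo $\cG_k$. The class of $\varrho'(\sigma)\varrho(\sigma)^{-1}$ is then a cocycle
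\[
c = c_V + c_1\omega \colon G_\bbQ \to \mathfrak{g}.
\]
It is not a coboundary, by the maximality of $k$. By \eqref{eq:unram} it is unramified outside $S \cup \{p\}$, and it is tame at $p$. Let $\tau$ generate tame inertia at $p$. It acts on $V$ by an element $s$ of order $2$.

\emph{Step 1: we may assume that $c_V$ is unramified at $p$.} We need $\tr(c(\tau)s) = 0$. If $k = 1$ this holds by Lemmas~\ref{lem:local}(iii) and \ref{lem:matrix}(i). If $k \geq 2$ we are free to conjugate $\varrho'$ by an element of $\cG_{k-1}$ of class $\omega$. This preserves the congruence modulo $\cG_k$ because $\omega$ is invariant. By Lemma~\ref{lem:matrix}(ii) it changes $\tr(c(\tau)s)$ by $1$.

\emph{Step 2: we may assume that $c_V = 0$.} By Lemmas~\ref{lem:local}(i) and \ref{lem:matrix}(i), the class of $c_V$ is zero at every test prime of type I. By Step 1 and (c) it is zero. We conjugate $\varrho'$ by an element of $\cG_k$ to make the cocycle $c_V$ vanish.

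\emph{Step 3: $c_1$ is the character $\chi_F$.} By Lemma~\ref{lem:local}(ii)--(iii) and Lemma~\ref{lem:matrix}(iii), the homomorphism $c_1$ is unramified at $p$ and vanishes at every test prime of type III. It is not zero, so the claim follows from (b).

\emph{Step 4: a contradiction at $p$.} By Step 3 the representations $\varrho$ and $\varrho'$ agree modulo $\cG_{k+1}$ on $G_F$. Let $d \colon G_F \to \cG_{k+1}/\cG_{k+2} = \mathfrak{g}$ be the resulting cocycle. Let $v$ be the non-zero vector fixed by $s$. On inertia at $p$ the function $t(\sigma) = \det(v, d_V(\sigma))$ is a homomorphism to $\bbF_2$, so $t(\tau^p) = t(\tau)$.

Let $\Phi$ be a Frobenius element at $p$, so that $\Phi\tau\Phi^{-1} = \tau^p$ in the tame quotient. Since $p \equiv \pm 3 \pmod 8$ we have $c_1(\Phi) = 1$. Thus $\varrho'(\Phi) = x\varrho(\Phi)$, where $x \in \cG_k$ has class $\omega$. Conjugating $\varrho'(\tau)$ by this element gives
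\[
d(\tau^p) = \Phi \cdot d(\tau) + e,
\]
where $e \in \cG_{k+1}/\cG_{k+2}$ is the class of $x\varrho(\tau^p)x^{-1}\varrho(\tau^p)^{-1}$. Now $\Phi$ fixes $v$, and $\tr(es) = 1$ by Lemma~\ref{lem:matrix}(ii). So $t(\tau^p) = t(\tau) + 1$ by \eqref{eq:trace}. This contradiction proves the claim.

Restricting to $G_L$ we find that $\rho_{f'} \cong \psi \otimes \rho_f$ for some character $\psi$. By Lemma~\ref{lem:P}(iii) we have $\psi^{16} = 1$. Over the field cut out by $\psi$ the two Tate modules are isomorphic, and the theorem follows from Faltings' isogeny theorem \cite{Fal}.
\end{proof}

\section{Counting the exceptional curves}\label{sec:count}

In this section implied constants may depend on $M$ but not on $n$, and $X$ is large in terms of $n$ and $M$. We call a subset of $\cP_M(X)$ \emph{small} if its size satisfies the bound in Theorem~\ref{thm:prime} for some absolute $\delta > 0$.

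For each $A$ there are $O(X^{9/20})$ values of $B$ with $|D| \leq X^{9/10}$. These pairs form a small set, and we discard them. From now on $p \gg X^{9/10}$.

We use the upper bound sieve \cite[Chapter~6]{FI} in the following form. Consider a fixed lattice $\Lambda$ and a box whose sides all have length at least $X^{1/12}$. For each prime $\ell$ exceeding a large constant let $\Omega_\ell \subset \Lambda/\ell\Lambda$ be a subset of density $\omega_\ell = O(1/\ell)$. If $\vartheta > 0$ is a small absolute constant, then the number of lattice points in the box which avoid $\Omega_\ell$ for all such $\ell \leq X^\vartheta$ is
\begin{equation}\label{eq:sieve}
\ll \operatorname{vol}(\text{box}) \prod_{\ell \leq X^\vartheta} (1 - \omega_\ell).
\end{equation}

\subsection{Existence of test primes}

\begin{lemma}\label{lem:ab}
The pairs which fail condition \textnormal{(a)} or \textnormal{(b)} of Theorem~\ref{thm:criterion} form a small set.
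\end{lemma}

\begin{proof}
The two conditions make $O(1)$ requirements, each asking for a test prime of a given kind. We claim that each requirement has an associated Chebotarev set of primes $\ell$, of density at least $1/12$, such that at least $(\ell - 1)/2$ classes $(A,B) \bmod \ell$ with $D \neq 0$ make $\ell$ a test prime of this kind. This is clear for types I and II.

For type III let $\chi \neq 1, \chi_F$ be a quadratic character. Choose $d \in \{-11, -19\}$ so that $\chi$ is non-trivial on $\bbQ(\sqrt 2, \sqrt d)$. The $2$-division field of an elliptic curve over $\bbQ$ with complex multiplication of discriminant $d$ is an $S_3$-extension with quadratic subfield $\bbQ(\sqrt d)$. So the primes $\ell \equiv \pm 1 \pmod 8$ which have Frobenius of order $3$ in this field and satisfy $\chi(\ell) = -1$ have density $1/12$. The $\ell - 1$ classes with the corresponding $j$-invariant have the required property.

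Now apply \eqref{eq:sieve}. We remove the $\ell$ classes with $D \equiv 0$ for each $\ell \leq X^\vartheta$, and also the classes above for each $\ell \leq n$ in the Chebotarev set. The result is $\ll X^{5/6}(\log X)^{-1}(\log n)^{-1/24}$.
\end{proof}

\subsection{Classes which vanish at the test primes}
We attach to a cohomology class a pair of ternary quadratic forms, as in \cite{BHS}, and count the pairs by the averaging method of \cite{BS}. Only an upper bound is needed.

\begin{lemma}\label{lem:c}
The pairs which fail condition \textnormal{(c)} of Theorem~\ref{thm:criterion} form a small set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ab} we may assume that $K = \bbQ(\theta) = \bbQ[x]/(f)$ is a field. The group $H^1(\bbQ, V)$ is the kernel of the norm $K^\times/K^{\times 2} \to \bbQ^\times/\bbQ^{\times 2}$. So if (c) fails there is a non-square $\alpha \in K^\times$ of square norm, with even valuation at all primes not above $S$, which is a square in $K \otimes \bbQ_\ell$ for every test prime $\ell$ of type I.

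\emph{Parametrisation.} Choose a fractional ideal $I$ such that $\mathfrak{b} = \alpha I^2$ is a squarefree integral ideal. It is supported above $S$. On $I$ consider the symmetric bilinear form
\[
\beta(x,y) = M\,\Tr_{K/\bbQ}\left(\frac{\alpha x y}{3\theta^2 + A}\right).
\]
The index $i = [\cO_K : \bbZ[\theta]]$ divides $M$, so $\beta$ is integral. Its determinant $\pm M^3 \operatorname{N}(\mathfrak{b})/i^2$ is bounded. Hence $(I, \beta)$ lies in one of $O(1)$ isometry classes, and we fix one of them.

Let $\Lambda$ be the rank $5$ lattice of trace zero self-adjoint operators on $(I,\beta)$. Put $G = \SO_\beta(\bbR)$ and $\Gamma = \SO_\beta(\bbZ)$. Multiplication by $\theta$ is an element $T \in \Lambda$ with characteristic polynomial $f$. So it suffices to count the $\Gamma$-orbits in the set $\Sigma \subset \Lambda$ of operators which arise in this way.

No non-zero rational vector $v$ satisfies $\beta(v,v) = \beta(v,Tv) = 0$. Otherwise $\alpha v^2 \in \bbQ^\times$ by Euler's lemma on traces. Taking norms, $\alpha v^2$ would be a square in $\bbQ$, and $\alpha$ a square in $K$.

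\emph{Local conditions.} Let $\ell$ exceed a large constant. The representation $\Lambda/\ell\Lambda$ of $\SO_\beta(\bbF_\ell) \cong \PGL_2(\bbF_\ell)$ is the space of binary quartic forms. Its elements of discriminant $0$ have density $1/\ell + O(1/\ell^2)$ (see \cite{ITTX}). Every $T \in \Sigma$ avoids them for $\ell \leq X^\vartheta$.

Suppose further that $\ell \equiv 9 \pmod{16}$. Let $\Omega_\ell' \subset \Lambda/\ell\Lambda$ consist of the operators which have characteristic polynomial $x^3 + ax$ with $a$ a non-square, and whose kernel is spanned by a vector $v$ such that $M\beta(v,v)$ is a square. There are at least $\ell(\ell - 1)/2$ lines on which $M\beta(v,v)$ is a non-zero square. For each of them, the trace zero self-adjoint operators on $v^\perp$ form a plane on which the determinant is a non-degenerate quadratic form. So at least $(\ell - 1)^2/2$ of these have non-square determinant. Hence $\Omega_\ell'$ has density at least $1/(4\ell) + O(1/\ell^2)$. It also has density $O(1/\ell)$, and is disjoint from the discriminant locus.

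If $\ell \leq n$ then every $T \in \Sigma$ avoids $\Omega_\ell'$. For otherwise $\ell$ is a test prime of type I. Let $\theta_0 \in \ell\bbZ_\ell$ be the root of $f$, and let $v \in I \otimes \bbZ_\ell$ be a primitive eigenvector for it. Modulo squares $M\beta(v,v)$ is equal to $\alpha(\theta_0)/(3\theta_0^2 + A)$. This is not a square, because $\alpha(\theta_0)$ is a square and $A$ is not.

By \eqref{eq:sieve}, a box of volume $O(X^{5/6})$ with sides at least $X^{1/12}$ therefore contains
\begin{equation}\label{eq:box}
\ll X^{5/6}(\log X)^{-1}(\log n)^{-1/32}
\end{equation}
elements of $\Sigma$.

\emph{Counting orbits.} Put $Y = X^{1/6}$. Each $T \in \Sigma$ has distinct eigenvalues of size $O(Y)$. Its real eigenspace decomposition is orthogonal, so $T$ is $G$-conjugate to an element of $Y\mathcal{B}$ for a fixed compact set $\mathcal{B} \subset \Lambda \otimes \bbR$. Enlarging $\mathcal{B}$, we may assume that $\{g \in G : T \in gY\mathcal{B}\}$ has volume $\gg 1$. The stabiliser of $T$ has order at most $4$. Unfolding gives
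\[
\#(\Gamma \backslash \Sigma) \ll \int_{\Gamma \backslash G} \#(\Sigma \cap gY\mathcal{B})\, dg.
\]
If $\beta$ is anisotropic over $\bbQ$ then $\Gamma \backslash G$ is compact, and the lemma follows from \eqref{eq:box}.

Otherwise $\Gamma \backslash G$ is covered by finitely many Siegel sets, each attached to a rational isotropic vector $v$. Such a set has a torus parameter $t \gg 1$ with measure $t^{-3}\,dt$, and its other parameters are bounded. In suitable rational coordinates, the first of which is $\beta(v,Tv)$, the set $gY\mathcal{B}$ lies in a box with sides
\[
O(Yt^{-4}), \quad O(Yt^{-2}), \quad O(Y), \quad O(Yt^2), \quad O(Yt^4).
\]
On $\Sigma$ the first coordinate is non-zero and has bounded denominator. So the integrand vanishes unless $t^4 \ll Y$, and in that range it is $O(Y^5)$. The range $t > X^{1/48}$ therefore contributes $O(X^{5/6 - 1/24})$. In the remaining range \eqref{eq:box} applies.
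\end{proof}

\subsection{From isogenous Prym varieties to isomorphic curves}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
By Lemmas~\ref{lem:ab} and \ref{lem:c} we may assume that $E = E_{A,B}$ satisfies the hypotheses of Theorem~\ref{thm:criterion}. Let $E'$ be $N$-congruent to $E$, with reduced model $E_{A',B'}$. Then $P_f$ and $P_{f'}$ are isogenous over a field of degree at most $64$. By \eqref{eq:isog} and Lemma~\ref{lem:height},
\[
h(j(E')) \leq \log X + O(\log\log X).
\]
The model of $E'$ is reduced and $E'$ is semistable outside $S$, so $\gcd(A'^3, B'^2) \ll 1$. It follows that $\max(|A'|^3, B'^2) \leq X^{1 + o(1)}$.

Since $D = \pm mp$ and $p \mid D'$, we have $mD' = kD$ for an integer $k$ with $0 < |k| \leq X^{1/10 + o(1)}$. Equivalently
\[
27(mB'^2 - kB^2) = 4(kA^3 - mA'^3).
\]
There are at most $X^{1/10 + 2/3 + o(1)}$ choices for $(m,k,A,A')$. If the right hand side is non-zero, the divisor bound for binary quadratic forms leaves $X^{o(1)}$ choices for $(B,B')$. As $1/10 + 2/3 < 5/6$, the pairs $(A,B)$ for which this happens for some $E'$ form a small set. For all other pairs we have $kA^3 = mA'^3$, and hence $j(E') = j(E)$.

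Finally $j(E) \neq 0, 1728$, since $E$ has multiplicative reduction at $p$. So $E'$ is the twist of $E$ by a quadratic character $\chi$, which is unramified at $p$ because $E'$ is semistable there. The field $\bbQ(\sqrt D)$ is ramified at $p$, so $\ker\chi$ still acts on $V$ through all of $\GL_2(\bbF_2)$. The congruence gives an automorphism $\phi$ of $E[8]$ with $\phi\sigma = \chi(\sigma)\sigma\phi$ for all $\sigma \in G_\bbQ$. By Schur's lemma for $\ker\chi$ it is a scalar. Hence $\chi = 1$ and $E' \cong E$.
\end{proof}

\begin{remark}
The assumption that $D$ has a single large prime factor is used in Step 1 of the proof of Theorem~\ref{thm:criterion}. For general $D$ the class $c_V$ may be ramified at some of the primes dividing $D$ and not at others. The form $\beta$ then has large determinant, and we do not know how to count the resulting orbits.
\end{remark}

\end{document}
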